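\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Int}{\mathbb{Z}}

\title{Random Splits Suffice for Parallel\\Negative-Weight Single-Source Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof that Single-Source Shortest Paths (SSSP) with negative integer weights reduces, in parallel, to polylogarithmically many SSSP computations with nonnegative weights.

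\medskip
This theorem is due to [Fischer, Haeupler, Latypov, Roeyskoe, Sulser; SOSA '25] and yields an algorithm with work $\tilde O(m)$ and span $n^{1/2+o(1)}$. Their proof imports three earlier results: a parallel directed low-diameter decomposition, a parallel topological sort of strongly connected components, and a reduction that handles scaling and negative cycles.

\medskip
Our proof does without the first two and includes a short proof of the third. The algorithm splits the graph at a random distance from a random set of vertices, recurses on the two slightly overlapping sides, and merges the answers. It makes no attempt to balance the sides. A count of pairs of vertices shows that such splits make progress anyway.
\end{abstract}

\section{Introduction}
This paper gives an elementary proof that, up to polylogarithmic factors in work and span, negative edge weights do not make parallel shortest paths any harder.

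In the \emph{Single-Source Shortest Paths (SSSP)} problem we receive a directed graph with $n$ vertices, $m$ edges and integer weights, and must return a shortest-path tree from a given source or a negative cycle. For nonnegative weights, Rozho\v{n}, Haeupler, Martinsson, Grunau and Zuzic~\cite{RHMGZ23} and Cao and Fineman~\cite{CF23} achieve work $\tilde O(m)$ and span $n^{1/2+o(1)}$. For general weights, Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW22} achieve sequential time $\tilde O(m)$; see also~\cite{BCF23,LM24,LMR25}. Ashvinkumar et al.~\cite{ABC24} connected the two results by a parallel reduction with overhead $n^{o(1)}$. Fischer, Haeupler, Latypov, Roeyskoe and Sulser~\cite{FHLRS25} lowered the overhead to $\poly(\log n)$.

The proof in~\cite{FHLRS25} is the simplest one we know of for this reduction. Its own bottom-up argument is brief, but it rests on the following results:
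\begin{itemize}
\item the parallel directed low-diameter decomposition of~\cite{ABC24}, which classifies vertices as light or heavy by the sizes of their balls, searches for a balanced union of light balls, and treats heavy vertices separately,
\item a parallel algorithm that finds and topologically sorts strongly connected components~\cite{Sch08,ABC24}, which is a second randomized recursion with its own analysis,
\item and the reduction of~\cite{BNW22,BCF23} to so-called restricted graphs, which includes a procedure for finding negative cycles.
\end{itemize}
In the sequential setting, Li~\cite{Li25b} and Haeupler, Jiang and Saranurak~\cite{HJS25} have since replaced low-diameter decompositions by deterministic families of overlapping sets; see also~\cite{Duo26}. Li's recursion needs no topological order. Its decomposition, however, grows balls one after another, and it again has a light case and a heavy case in order to keep the recursion balanced.

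\subsection{Our Contribution}
We give a new proof of the two main theorems of~\cite{FHLRS25}.

\begin{theorem}[Parallel Negative-Weight SSSP]\label{thm:main}
SSSP with possibly negative integer weights can be solved by a randomized parallel algorithm in work $\tilde O(m)$ and span $n^{1/2+o(1)}$.\footnote{As in~\cite{FHLRS25}, weights are polynomially bounded unless stated otherwise. Weights of absolute value up to $M\ge n$ cost an extra factor $O(\log M)$; see the end of Section~\ref{sec:restricted}.}
\end{theorem}

\begin{theorem}[Black-Box Reduction]\label{thm:reduction}
Suppose that SSSP with nonnegative weights can be solved in work $W_{\ge0}(n,m)$ and span $S_{\ge0}(n,m)$. Then SSSP with general weights has a Las Vegas algorithm which, with high probability, takes work $W_{\ge0}(n,m)\cdot\poly(\log n)$ and span $S_{\ge0}(n,m)\cdot\poly(\log n)$.
\end{theorem}

Our proof of Theorem~\ref{thm:reduction} uses no outside result. Theorem~\ref{thm:main} follows by plugging in the algorithm of~\cite{RHMGZ23,CF23}, which solves exact SSSP in directed graphs with polynomially bounded nonnegative integer weights in work $\tilde O(m)$ and span $n^{1/2+o(1)}$, with high probability.

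The simplification comes from giving up on balance. Every step of our recursion is the same: sample a random vertex set, pick a random direction and radius, and split along the resulting ball. This takes one shortest-path computation. The algorithm never estimates the size of a ball, identifies a set of small diameter, or computes a strongly connected component. All of this is replaced by one counting argument (Lemma~\ref{lem:separation}). A single recursion tree serves all shortest paths at once, so the independent decompositions and families of potentials that~\cite{FHLRS25} maintain at each level disappear as well. We do not try to optimize the polylogarithmic factor.

\paragraph{Ideas from Earlier Work.}
The closest algorithm is Li's~\cite{Li25b}. From it we take the recursion on two overlapping sets and the observation that a short path rarely switches between them; Li in turn credits Fineman's fringe vertices~\cite{Fin18}. That small diameter forces shortest paths in restricted graphs to be short is an insight of~\cite{BNW22}. Our merging loop is a form of the Bellman--Ford/Dijkstra hybrid~\cite{DI17}, and the scaling follows~\cite{Gab83,Gol95,BNW22}. Distances to random sets of all densities go back to Bourgain~\cite{Bou85}, and sampled centers with shrinking radii appear in~\cite{BGKMPT11,Fin18,Li25a}. Our measure of progress is modeled on Fineman's analysis of parallel reachability~\cite{Fin18}, where a count of pairs shows that a random pivot removes many ancestors or descendants of a fixed path. What we believe to be new is that unbalanced random splits alone bring down the diameter of a directed graph, together with the resulting proof of Theorem~\ref{thm:reduction}.

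\paragraph{Paper Structure.}
Section~\ref{sec:prelims} fixes notation and proves the standard facts we need. Section~\ref{sec:algo} contains the algorithm and its analysis.

\section{Preliminaries}\label{sec:prelims}
We work in the PRAM model. Logarithms are binary, and \emph{with high probability} means with probability $1-n^{-c}$ for any desired constant $c$. We assume that $n$ exceeds a suitable constant, and $m=\Omega(n)$ denotes an upper bound on the number of edges.

\subsection{Negative-Weight SSSP}
Let $G=(V,E,w)$ be a directed graph with integer weights. Paths and cycles are simple, while walks need not be. A path $P$ has $|P|\ge0$ edges. We write $\dist_G(S,v)=\min_{u\in S}\dist_G(u,v)$ and define $\dist_G(v,S)$ likewise; both may be $\infty$. The graph $G_{\ge0}$ has the weights $w_{\ge0}=\max(w,0)$. For $C\subseteq V$ we abbreviate by $d_C$ the distance in the induced subgraph $G_{\ge0}[C]$.

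We refer to the given algorithm for nonnegative weights as the \emph{oracle}. A shortest-path tree can be checked in near-linear work and polylogarithmic span. So by repeating failed calls we may assume that the oracle never errs. As usual, $W_{\ge0}(n,m)\ge m$, and both $W_{\ge0}$ and $S_{\ge0}$ are nondecreasing and grow by at most a constant factor when $n$ and $m$ double. (A growth condition of this kind is implicit in~\cite{FHLRS25}, where the oracle is run on graphs larger by a polylogarithmic factor.)

Call an algorithm \emph{efficient} if it makes $\poly(\log n)$ oracle calls on graphs with $O(n)$ vertices, $O(m)$ edges and polynomially bounded weights, and otherwise takes work $\tilde O(m)$ and span $\poly(\log n)$. An efficient algorithm meets the bounds of Theorem~\ref{thm:reduction}.

\subsection{Random Samples}
Let $L=\lceil\log n\rceil+1$. To draw a \emph{random sample} of $C\subseteq V$, choose $p\in\{2^{-1},\dots,2^{-L}\}$ uniformly, and then include each vertex of $C$ independently with probability $p$.

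\begin{lemma}[Sampling]\label{lem:sample}
Let $a\ge1$ and $0\le b\le a$, and let $X,Y\subseteq C$ satisfy $|X|\le a$ and $|X\triangle Y|\ge b$. A random sample $S$ of $C$ intersects exactly one of $X$ and $Y$ with probability at least $b/(16La)$.
\end{lemma}
\begin{proof}
Assume $b>0$, and let $z=|X\triangle Y|$ and $s=|X\cup Y|\le a+z$. With probability $1/L$ we have $\frac1{4s}<p\le\frac1{2s}$. In that case, for each $x\in X\triangle Y$, the event $S\cap(X\cup Y)=\{x\}$ has probability at least $p(1-ps)\ge\frac1{8s}$. These $z$ events are disjoint, and $\frac zs\ge\frac z{a+z}\ge\frac b{a+b}\ge\frac b{2a}$.
\end{proof}

\subsection{Potential Adjustments}
For a \emph{potential} $\phi:V\to\Int$, let $w_\phi(u,v)=w(u,v)+\phi(u)-\phi(v)$~\cite{Joh77}. This adds $\phi(u)-\phi(v)$ to the weight of every $u$-$v$-walk, so cycle weights and shortest paths are unaffected. We call $\phi$ \emph{feasible} if $w_\phi\ge0$. If $G$ has no negative cycle, then $\phi(v)=\dist_G(V,v)$ is feasible by the triangle inequality.

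\begin{lemma}[Extending Labels]\label{lem:extend}
Let $\psi$ be a feasible potential for $G[X]$, and let $\phi$ assign an integer label to each vertex of $X$. One oracle call suffices to perform the operation
\[
\textsc{Extend}(X,\psi,\phi):\qquad \phi(v)\gets\min_{x\in X}\bigl(\phi(x)+\dist_{G[X]}(x,v)\bigr)\quad\text{for all }v\in X.
\]
\end{lemma}
\begin{proof}
Give $G[X]$ the weights $w_\psi$. Add a source with an edge of weight $\phi(x)-\psi(x)+\mu\ge0$ to each $x\in X$, where $\mu=\max_x(\psi(x)-\phi(x))$. The new label of $v$ is its distance from the source plus $\psi(v)-\mu$.
\end{proof}

\subsection{Reduction to Restricted Graphs}\label{sec:restricted}
The following definition differs from those in~\cite{BCF23,FHLRS25} only in the range of the weights.

\begin{definition}[Restricted SSSP]
A graph is \emph{restricted} if its weights lie in $\{-2,\dots,3n\}$ and every cycle $Z$, and hence every closed walk $Z$, satisfies $w(Z)\ge|Z|$. An algorithm \emph{solves Restricted SSSP} if, on any graph with weights in this range, it returns a polynomially bounded feasible potential or aborts, and on restricted graphs it aborts with probability at most $\frac12$.
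\end{definition}

\begin{lemma}\label{lem:scaling}
If an efficient algorithm solves Restricted SSSP, then SSSP has a Las Vegas algorithm that is efficient with high probability.
\end{lemma}
\begin{proof}
\emph{Shortest paths.} We first give a procedure that returns a shortest-path tree or fails. It always fails if $G$ has a negative cycle, and otherwise it succeeds with high probability.

Let $|w|\le M$, let $J=\lceil\log((n+1)M)\rceil$, and let $w^{j}=\lceil(n+1)w/2^j\rceil$. For $j=J,\dots,0$ we find a potential $\phi$ with $w^j_\phi\ge-1$. For $j=J$ take $\phi=0$. Given $\phi$ for $j+1$, let $c=w^j_{2\phi}$. As $w^j\ge2w^{j+1}-1$, we have $c\ge-3$. Run the given algorithm $\Theta(\log n)$ times on the weights $\min(c+1,3n)$, and fail if all runs abort. Any returned potential $\psi$ satisfies $c_\psi\ge-1$, so we continue with $2\phi+\psi$.

If $G$ has no negative cycle, then neither has $c$, since we only rounded up. The instance is then restricted: a cycle $Z$ without a capped edge weighs $c(Z)+|Z|\ge|Z|$, and any other cycle weighs at least $3n-2(n-1)\ge|Z|$. So all phases succeed with high probability.

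After the last phase the weights $w^0_\phi+1$ are nonnegative. Under them a cycle $Z$ weighs $(n+1)w(Z)+|Z|$ with $|Z|\le n$, so $G$ has no negative cycle. An $s$-$v$-path $P$ weighs $(n+1)w(P)+|P|+\phi(s)-\phi(v)$ with $|P|<n$, so a shortest path for these weights is shortest in $G$. One oracle call gives the tree.

\emph{Negative cycles.} If the procedure fails on $G$, we use the usual reduction from search to decision. Let $G_j$ consist of all vertices and the first $j$ edges of $G$. Binary search, with the procedure as a test, finds with high probability an index $j$ such that $G_j$ has a negative cycle and $G_{j-1}$ has none. This cycle uses the $j$-th edge $(x,y)$. Hence $(x,y)$ and a shortest $y$-$x$-path in $G_{j-1}$, which the procedure computes, form a negative cycle. If we obtain a negative cycle in this way we output it. Otherwise we start over.
\end{proof}

\paragraph{Large Weights.}
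For arbitrary $M\ge n$ there are $O(\log M)$ phases, and only the final oracle call of the procedure sees large weights $c\ge0$. Gabow's scaling~\cite{Gab83} replaces it by $O(\log M)$ calls with small weights. Indeed, discard the unreachable vertices, and let $d$ be the distances from $s$ under $\lfloor c/2^{j+1}\rfloor$. Adjusted by $2d$, the weights $\lfloor c/2^j\rfloor$ are nonnegative and give distances less than $n$, so they can be capped at $n$.

\section{A Random-Split Algorithm for Negative-Weight SSSP}\label{sec:algo}
By Lemma~\ref{lem:scaling}, Theorem~\ref{thm:reduction} is a consequence of the following statement.

\begin{theorem}\label{thm:restricted}
Algorithm~\ref{alg} is efficient and solves Restricted SSSP.
\end{theorem}

The algorithm recurses to depth $T$. At depth $i$ it uses a radius of about $r_i$ and an overlap of width $\delta_i$, where
\[
\tau=512L^2,\qquad T=(L+3)\tau,\qquad t=32\tau T,\qquad r_i=n\Bigl(1-\frac1\tau\Bigr)^i,\qquad \delta_i=\frac{r_i}{\tau T}.
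\]
Note that $r_{i+1}+T\delta_i=r_i$ and $r_i/4\le r_{i+\tau}\le r_i/2$. In particular, $8r_T<1$.

\begin{algorithm}[ht]
\caption{Run $\textsc{Solve}(V,0)$. Abort if, at some depth $i$, the graphs $G[C]$ have more than $24n$ vertices or more than $24m$ edges in total.}\label{alg}
\begin{algorithmic}[1]
\Function{Solve}{$C,i$}
  \State $\phi(v)\gets0$ for all $v\in C$
  \If{$C\ne\emptyset$ and $i<T$}
    \State Let $S$ be a random sample of $C$\label{line:first}
    \State By a fair coin, let $f=d_C(S,\cdot)$ (\emph{forward}) or $f=d_C(\cdot,S)$ (\emph{backward})
    \State Choose $\rho$ uniformly from $\{r_{i+1}+j\delta_i: j=0,\dots,T-1\}$
    \State $A\gets\{v\in C:f(v)\le\rho+\delta_i\}$ and $B\gets\{v\in C:f(v)>\rho\}$\label{line:last}
    \State $\phi_A\gets\textsc{Solve}(A,i+1)$ and $\phi_B\gets\textsc{Solve}(B,i+1)$, in parallel
    \For{$t$ rounds}
      \State $\textsc{Extend}(A,\phi_A,\phi)$, then $\textsc{Extend}(B,\phi_B,\phi)$\label{line:extend}
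      \State $\phi(v)\gets\min\bigl(\phi(v),\ \min_{(u,v)\in G[C]}(\phi(u)+w(u,v))\bigr)$ for all $v\in C$ at once\label{line:relax}
    \EndFor
  \EndIf
  \State \Return $\phi$ if it is feasible for $G[C]$, and otherwise abort the whole algorithm
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Overview}
We call the set $C$ in a call $\textsc{Solve}(C,i)$ a \emph{piece} of depth $i$, and $A$ and $B$ its \emph{children}. Pieces are counted once per call. The aim of a call is to compute $\phi(v)=\dist_{G[C]}(C,v)$. There are two reasons why this works.
\begin{enumerate}
\item \emph{Going down, distant vertices end up in different pieces.} Suppose that getting from $v$ to $u$ takes distance more than $2\rho$. Consider two vertices $x,y$ that both reach $u$ within distance $\rho$. If $x$ does not reach $y$ within distance $\rho$, then the forward ball of $x$ contains $u$ but not $y$. If it does, then the backward ball of $y$ contains $x$ but not $v$. So \emph{every} pair $(x,y)$ offers a way to remove a vertex from the company of $u$ and $v$, and a random split removes an $\Omega(1/\log n)$ fraction of that company. After $\tau$ splits nothing is left, which means that no piece contains both $u$ and $v$.

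\item \emph{Going up, few rounds suffice.} By the first point, pieces of depth $i\ge\tau$ have diameter $O(r_i)$ in $G_{\ge0}$. In a restricted graph, the paths we are looking for then have length $O(r_i)$ as well. Crossing the overlap $A\cap B$ and coming back costs length at least $\delta_i$, so these paths need to switch between $A$ and $B$ only $O(r_i/\delta_i)=\poly(\log n)$ times.
\end{enumerate}

\subsection{Formal Analysis}
We first analyze one split (Lemmas~\ref{lem:separation} and~\ref{lem:progress}) and then the whole recursion tree (Lemma~\ref{lem:success}). Correctness and efficiency follow (Lemmas~\ref{lem:correct} and~\ref{lem:work}).

Lines~\ref{line:first}--\ref{line:last} do not depend on any potential, so we regard the tree of pieces as generated in full, regardless of aborts. In each split $A\cup B=C$. Moreover, the $T$ possible intervals $(\rho,\rho+\delta_i]$ are disjoint and $\rho$ is independent of $f$, so
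\begin{equation}\label{eq:overlap}
\Pr[x\in A\cap B]\le1/T\qquad\text{for every }x\in C.
\end{equation}

For the next two lemmas fix vertices $u$ and $v$. For a piece $C$ containing both, let
\[
N_C(r)=\{y\in C: d_C(y,u)\le r\ \text{ or }\ d_C(v,y)\le r\}.
\]
When $C$ is split, we call $y$ \emph{separated} if $\{u,v,y\}$ has vertices both inside and outside the ball $D=\{x\in C:f(x)\le\rho\}$.

\begin{lemma}[Separation]\label{lem:separation}
Fix $\rho$ with $d_C(v,u)>2\rho$. Over the choice of $S$ and the coin, the expected number of separated vertices in $N_C(\rho)$ is at least $|N_C(\rho)|/(64L)$.
\end{lemma}
\begin{proof}
Let $\In(y)=\{x\in C:d_C(x,y)\le\rho\}$ and $\Out(y)=\{x\in C:d_C(y,x)\le\rho\}$. Then $N_C(\rho)$ is the union of $\In(u)$ and $\Out(v)$, and these sets are disjoint because $d_C(v,u)>2\rho$. Reversing all edges and exchanging $u$ and $v$ exchanges the two sets and preserves the distribution of $D$. So we may assume that $U=\In(u)$ is at least as large as $\Out(v)$. Let $a=|U|$ and $y\in U$.
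\begin{itemize}
\item In the forward case, a vertex $x$ lies in $D$ if and only if $S$ intersects $\In(x)$. So $y$ is separated if $S$ intersects exactly one of $\In(u)$ and $\In(y)$. These sets differ in at least $\alpha_y=|U\setminus\In(y)|$ elements.
\item In the backward case, $y$ is likewise separated if $S$ intersects exactly one of $\Out(v)$ and $\Out(y)$. As $\Out(v)$ avoids $U$, these sets differ in at least $\beta_y=|U\cap\Out(y)|$ elements.
\end{itemize}
Both $\In(u)$ and $\Out(v)$ have size at most $a$, so by Lemma~\ref{lem:sample} the vertex $y$ is separated with probability at least $(\alpha_y+\beta_y)/(32La)$. Now $\sum_{y\in U}\alpha_y$ counts the ordered pairs in $U\times U$ at distance more than $\rho$, and $\sum_{y\in U}\beta_y$ counts those at distance at most $\rho$. The two sums add up to $a^2$. Hence the expected number of separated vertices in $U$ is at least $a/(32L)\ge|N_C(\rho)|/(64L)$.
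\end{proof}

For a piece $C$ of depth $i$, let $k(C)=|N_C(r_i)|$ if $u,v\in C$, and let $k(C)=0$ otherwise. In the first case $k(C)\ge1$, since $u\in N_C(r_i)$.

\begin{lemma}[Progress]\label{lem:progress}
Let $i<T$ and $d_V(v,u)>2r_i$. Then the children of any piece $C$ of depth $i$ satisfy $\Ex[k(A)+k(B)]\le\bigl(1-\frac1{128L}\bigr)k(C)$.
\end{lemma}
\begin{proof}
Assume $u,v\in C$, as otherwise both sides are zero. We have $r_{i+1}\le\rho\le r_i$, and distances only grow in subgraphs. So a vertex $y$ counts towards $k$ of a child only if $y\in N_C(\rho)$ and that child contains $\{u,v,y\}$. As $A=D\cup(A\cap B)$ and $B=C\setminus D$, the number of children containing this triple is at most
\[
\mathbf 1[\,y\text{ is not separated}\,]+\mathbf 1[\,\{u,v,y\}\text{ intersects }A\cap B\,].
\]
Sum the first term over $N_C(\rho)$ and the second over its superset $N_C(r_i)$, which has size $k(C)$. Lemma~\ref{lem:separation}, applied for each value of $\rho$, and~\eqref{eq:overlap} give
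\[
\Ex[k(A)+k(B)]\le\Bigl(1-\frac1{64L}\Bigr)k(C)+\frac3T\,k(C).
\]
The claim follows from $T\ge384L$.
\end{proof}

\begin{definition}[Success Event]
The tree of pieces is \emph{good} if
\begin{enumerate}
\item[(i)] at each depth, the graphs $G[C]$ have at most $24n$ vertices and $24m$ edges in total, and
\item[(ii)] for $\tau\le i\le T$, any vertices $u,v$ in a common piece of depth $i$ satisfy $d_V(v,u)\le8r_i$.
\end{enumerate}
\end{definition}

\begin{lemma}[Success Event]\label{lem:success}
The tree is good with probability at least $\frac12$.
\end{lemma}
\begin{proof}
Let $c_i(x)$ be the number of pieces of depth $i$ containing $x$. It is nondecreasing in $i$, and~\eqref{eq:overlap} gives $\Ex[c_i(x)]\le(1+1/T)^i<3$. Every depth has at most $\sum_xc_T(x)$ vertices and $\sum_xc_T(x)\operatorname{outdeg}_G(x)$ edges. These sums have expectations at most $3n$ and $3m$, so by Markov's inequality (i) fails with probability at most $\frac18+\frac18$.

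For (ii), fix $i\ge\tau$ and $u,v$ with $d_V(v,u)>8r_i\ge2r_{i-\tau}$. Let $K_j$ be the sum of $k(C)$ over the pieces of depth $j$. Then $\Ex[K_{i-\tau}]\le3n$, since $k(C)\le|C|$. Lemma~\ref{lem:progress} applies at each of the depths $i-\tau,\dots,i-1$, so
\[
\Ex[K_i]\le3n\Bigl(1-\frac1{128L}\Bigr)^{\tau}\le3n\exp(-4L)\le3n^{-3}.
\]
If a piece of depth $i$ contains $u$ and $v$, then $K_i\ge1$. By a union bound over $i$, $u$ and $v$, property (ii) fails with probability at most $3T/n$, which is at most $\frac14$ as $n$ is large.
\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
If $G$ is restricted and the tree is good, then every call $\textsc{Solve}(C,i)$ returns $\phi=\dist_{G[C]}(C,\cdot)$. In particular, the algorithm does not abort.
\end{lemma}
\begin{proof}
We use induction from depth $T$ to depth $0$. At all times $\phi(v)$ is the weight of some walk in $G[C]$ ending in $v$, so $\phi(v)\ge\dist_{G[C]}(C,v)$. Labels never increase. Let $P$ be a path of minimum weight in $G[C]$ ending in $v$, and let $u$ be its first vertex. The one-vertex path is a candidate, so $w(P)\le0$. It remains to show that $\phi(v)\le w(P)$ at the end of the call.

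\emph{The path is short.} We claim that $|P|\le8r_i$. For $i<\tau$ this holds because $|P|<n\le4r_i$. For $i\ge\tau$, property (ii) gives a $v$-$u$-path $Q$ in $G$ with $w(Q)\le w_{\ge0}(Q)\le8r_i$. Together $P$ and $Q$ form a closed walk in a restricted graph, so $|P|\le w(P)+w(Q)\le8r_i$.

For $i=T$ this means $|P|=0$, and we are done. For $i<T$ we obtain
\[
w_{\ge0}(P)\le w(P)+2|P|\le16r_i=\tfrac t2\,\delta_i.
\]

\emph{The path rarely switches sides.} Partition the vertices of $P$ greedily into consecutive \emph{blocks}, each a longest possible subpath of $w_{\ge0}$-weight at most $\delta_i$. Every block but the last, together with the edge following it, has $w_{\ge0}$-weight more than $\delta_i$. So there are at most $t/2$ blocks.

Consider a block that is not contained in $B$. In the forward case, let $x$ be its first vertex with $f(x)\le\rho$. The vertices of the block before $x$ lie in $B$. Those from $x$ onwards have $f\le f(x)+\delta_i$ and so lie in $A$. In the backward case, take the last such $x$; then the vertices up to $x$ lie in $A$ and the others in $B$. Thus $P$ consists of at most $t$ \emph{segments}, joined by single edges, each of which lies in $G[A]$ or in $G[B]$.

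\emph{Each round handles one segment.} Call a vertex $x$ of $P$ \emph{done} if $\phi(x)$ is at most the weight of $P$ up to $x$. Initially $u$ is done. By induction $\phi_A$ and $\phi_B$ are feasible. So if the first vertex of a segment is done at the start of a round, then its last vertex is done after Line~\ref{line:extend}, and the first vertex of the next segment is done after Line~\ref{line:relax}. Hence $v$ is done after $t$ rounds.
\end{proof}

\begin{lemma}[Work and Span]\label{lem:work}
On every graph with weights in $\{-2,\dots,3n\}$, Algorithm~\ref{alg} is efficient, and any potential it returns is feasible and polynomially bounded.
\end{lemma}
\begin{proof}
We execute all calls of one depth together, on the disjoint union of their graphs $G[C]$. By the size check, this union has $O(n)$ vertices and $O(m)$ edges. Going down, one oracle call computes all the functions $f$: use the weights $w_{\ge0}$, reverse the pieces whose coin says backward, and join a new source to all sampled vertices by edges of weight zero. Going up, each round takes two oracle calls by Lemma~\ref{lem:extend}, which applies because returned potentials have been checked to be feasible. In total there are at most $T(2t+1)=O(\log^8n)$ oracle calls.

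Each round lowers the smallest label by at most $4n$, so all labels lie in $[-4nt,0]$ and all oracle calls have polynomially bounded weights. The remaining steps sample vertices, compare distances with radii of $\poly(\log n)$ bits, form induced subgraphs, and scan edges. They take work $\tilde O(m)$ and span $\poly(\log n)$.
\end{proof}

Lemmas~\ref{lem:success}, \ref{lem:correct} and~\ref{lem:work} prove Theorem~\ref{thm:restricted}, and with it Theorems~\ref{thm:reduction} and~\ref{thm:main}.

\end{document}
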